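\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand\RR{\mathbb R}
\newcommand\eps{\epsilon}
\newcommand\del{\partial}
\newcommand\Vt{\widetilde V}
\newcommand\osc{\operatorname{osc}}

\begin{document}

\title{The zero viscosity--capillarity limit for real fluids.\\
Sharpness of the tame condition and cavitation from vanishing nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Navier--Stokes--Korteweg system, with viscosity of size $\eps$ and capillarity of size $\delta$, for pressure laws that are not genuinely nonlinear. Near an inflection point at which the sound speed is minimal, we prove that bounded families of solutions are strongly compact {\sl if and only if} $\delta=O(\eps^2)$. The tame capillarity condition of Germain and LeFloch is therefore optimal for such fluids. We also identify the critical wavelength $\eps/\sqrt\delta$. Shorter oscillations disappear, whereas longer ones can propagate with negligible dissipation and produce limits that do not solve the Euler system. For van der Waals fluids, we show that the limit can fail in every polynomial scaling, even though the data converge strongly and in energy to smooth data in the hyperbolic region. Nuclei of vanishing volume grow into a fine mixture, and the limit obeys Maxwell's rule. The viscosity and capillarity are arbitrary smooth positive functions of the density. The main tool is a stability theorem for trains made of an unbounded number of undercompressive waves.
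\end{abstract}

\section{Introduction and outline}

\subsection{Euler system for real fluids}

In mass Lagrangian coordinates, the {\bf Euler system} for the specific volume $v$ and the velocity $u$ of a barotropic fluid is
\begin{equation}\label{euler}
v_t-u_y=0,\qquad u_t+p(v)_y=0 .
\end{equation}
The pressure $p$ is a smooth function on an open interval of positive volumes. We define the internal energy by $e'=-p$ and set $c^2=-p'$. The system is hyperbolic where $c^2>0$, and genuinely nonlinear where, in addition, $p''\neq0$. Polytropic gases have both properties, but real fluids may lack either one.

We say that the {\bf inflection point condition} holds at $v_\star$ if
$$
(IP)\qquad p'(v_\star)<0,\qquad (v-v_\star)\,p''(v)<0\quad\text{for $v\neq v_\star$ near $v_\star$.}
$$
In other words, the sound speed $c$ has a strict local minimum. An analytic, strictly hyperbolic pressure law for which $c\to+\infty$ under compression either is convex or satisfies (IP) somewhere. The following discontinuities play the main role in this paper.

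\begin{definition}\label{def:kink}
A {\bf conservative kink} is a triple $(a,b,s_0)$, with $a<b$ and $s_0\geq0$, such that
$$
W_0(v):=e(v)-e(a)+p(a)(v-a)-\tfrac12s_0^2(v-a)^2
$$
satisfies $W_0>0$ on $(a,b)$, $W_0(b)=W_0'(b)=0$, $W_0''(a)>0$ and $W_0''(b)>0$. When $s_0=0$, we call $(a,b)$ a {\bf Maxwell pair}.
\end{definition}

Such a kink is a subsonic shock of speed $s_0$ that dissipates no energy. Kinks with $s_0>0$ exist near every point satisfying (IP) (Lemma~\ref{lem:kink}). A Maxwell pair consists of the saturated liquid and vapor states given by the equal area rule. Van der Waals fluids exhibit the first situation slightly above the critical point, and the second below it.

We write $A\lesssim B$ for $A\leq CB$ with $C$ independent of $\eps$, and $A\ll B$ for $A/B\to0$ as $\eps\to0$. Unless another norm is indicated, $\|\cdot\|$ is the norm of $L^2(\RR)$.

\subsection{Navier--Stokes--Korteweg system}

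Let $\mu(\rho)$ and $\kappa(\rho)$ be arbitrary smooth positive viscosity and capillarity functions of the density $\rho=1/v$. Set $\nu(v)=\mu(1/v)/v$ and $\lambda(v)=\kappa(1/v)/v^5$. The {\bf Navier--Stokes--Korteweg system} reads
\begin{equation}\label{nsk}
\begin{aligned}
v_t-u_y&=0,\\
u_t+p(v)_y&=\eps\big(\nu(v)u_y\big)_y-\delta\,K[v]_y,\qquad K[v]:=\lambda(v)v_{yy}+\tfrac12\lambda'(v)v_y^2,
\end{aligned}
\end{equation}
where $\eps>0$ and $\delta=\delta(\eps)>0$ tend to zero. All solutions below are smooth, with volumes in a compact interval. They are thus equivalent to solutions of the Eulerian system studied in \cite{GL}, and weak solutions of \eqref{euler} correspond in the same way \cite{Wagner}. The relevant parameter is
$$
\eta:=\eps/\sqrt\delta .
$$

Germain and LeFloch \cite{GL} proved that finite energy solutions converge strongly to weak solutions of the Euler system for polytropic gases with $1<\gamma\leq5/3$. Their main restriction is the {\bf tame capillarity condition}, whose scaling part is
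$$
(TC)\qquad \delta\lesssim\eps^2,\quad\text{that is,}\quad \eta\gtrsim1 .
$$
This scaling goes back to Schonbek \cite{Schonbek}; see also \cite{CH}. It is asserted in \cite{GL}, on heuristic grounds, that the condition is necessary for strong convergence.

Traveling waves suggest otherwise. Perthame and Ryzhik \cite{PR} showed that the shock profiles of scalar equations with convex flux converge as soon as $\delta\ll\eps$. Bolbot, Mitsotakis and Tzavaras \cite{BMT} extended this to classical shocks of \eqref{euler}, without assuming genuine nonlinearity. To our knowledge, no failure of compactness was known for a strictly hyperbolic pressure law in the range $\eps^2\ll\delta\ll\eps$.

\subsection{The sharp threshold for strong compactness}

Fix $T>0$ and a compact interval $J$. A family of smooth solutions $(v^\eps,u^\eps)$ of \eqref{nsk} on $[0,T]\times\RR$ is called {\bf $J$-admissible} if $v^\eps$ takes values in $J$ and there are $v_\infty\in J$ and $M>0$ such that $(v^\eps-v_\infty,u^\eps)\in C^1([0,T];H^m(\RR))$ for all $m$, and
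$$
\int_\RR\Big((v^\eps-v_\infty)^2+(u^\eps)^2+(\delta+\eps^2)(v^\eps_y)^2\Big)\Big|_{t=0}dy\lesssim1,
\qquad
\big\|(|u^\eps|-M)_+\big\|_{L^2((0,T)\times\RR)}\to0 .
$$
The first bound controls the physical and effective energies of \cite{GL}. Oscillations of wavelength $h$ are measured by
$$
\osc_R^\eps(h):=\int_0^T\!\!\int_{-R}^R\big|(v^\eps,u^\eps)(t,y+h)-(v^\eps,u^\eps)(t,y)\big|^2\,dydt .
$$

\begin{theorem}[Sharpness of the tame condition]\label{thm:sharp}
Assume (IP), and let $J$ be a sufficiently small compact interval centered at $v_\star$.
\begin{itemize}
\item[(i)] If $\delta\lesssim\eps^2$, every $J$-admissible family is relatively compact in $L^2_{\rm loc}$, and its limits are weak solutions of \eqref{euler}.
\item[(ii)] If $\limsup_{\eps\to0}\delta/\eps^2=+\infty$, there is a $J$-admissible family which, along a subsequence, converges weakly but not strongly. Its limit is not a weak solution of \eqref{euler}.
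\item[(iii)] For any $\delta(\eps)$, every $J$-admissible family satisfies $\osc^\eps_R(h)\to0$ for all $R$ and all $h=h(\eps)\ll\min(1,\eta)$.
\end{itemize}
\end{theorem}

Part (i) combines known arguments of \cite{DiPerna} and \cite{GL}. The main point is (ii), which follows from the next result. There, the kink may have any amplitude.

\begin{theorem}[Persistent oscillations above the critical wavelength]\label{thm:osc}
Let $(a,b,s_0)$ be a conservative kink with $s_0>0$, and let $J$ contain $[a,b]$ in its interior. Assume that $\eta\to0$, and choose any $\ell=\ell(\eps)$ with
$$
\eta+\sqrt\delta\,|\log\delta|\ll\ell\ll1 .
$$
Let $\vartheta:[0,1]\to(0,1)$ be continuous, and extend it by zero. Then there is a $J$-admissible family, with $v_\infty=a$, such that
\begin{equation}\label{limit}
v^\eps\rightharpoonup\overline v=a+(b-a)\,\vartheta(y-s_0t),\qquad u^\eps\rightharpoonup\overline u=-s_0(\overline v-a).
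\end{equation}
Moreover, $\eps\iint (u^\eps_y)^2\,dydt\to0$, and $\liminf\osc_R^\eps(\ell)>0$ for large $R$. The limit solves \eqref{euler} only if $W_0'(\overline v)=0$ almost everywhere.
\end{theorem}

Thus a wave of arbitrary shape travels without steepening in the limit. In the range $\eps^2\ll\delta\lesssim\eps/|\log\eps|$, Theorem~\ref{thm:sharp}(iii) and Theorem~\ref{thm:osc} together show that the critical wavelength is exactly $\eps/\sqrt\delta$.

\subsection{Van der Waals fluids}

For a non-monotone pressure, the tame condition no longer suffices. Moreover, oscillations can arise from data that converge strongly.

\begin{theorem}[Cavitation from vanishing nuclei]\label{thm:cav}
Let $(a,b)$ be a Maxwell pair, and assume that $\delta\geq\eps^k$ for some fixed $k\geq2$. Let $\overline u$ be smooth, nondecreasing and nonconstant. Assume that it vanishes for $y\leq0$, is constant for $y\geq1$, and satisfies $T\max\overline u'<b-a$. Then there are a function $u_0\in C_c^\infty(\RR)$, equal to $\overline u$ for $y\leq2$, and smooth solutions of \eqref{nsk} on $[0,T]\times\RR$, with volumes in a fixed compact interval, such that:
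\begin{itemize}
\item[(i)] The initial data converge to $(a,u_0)$ in $L^m(\RR)$ for every $m<\infty$. Their energy converges as well:
$$
\int_\RR\Big(\tfrac12(u^\eps)^2+W_0(v^\eps)+\tfrac\delta2\lambda(v^\eps)(v^\eps_y)^2\Big)\Big|_{t=0}dy\to\int_\RR\tfrac12u_0^2\,dy .
$$
\item[(ii)] For $y\leq2$, one has $u^\eps\to\overline u$ and $p(v^\eps)\to p(a)$ in $L^2_{\rm loc}$. The Young measure of $v^\eps$ is carried by $\{a,b\}$, and
$$
v^\eps\rightharpoonup\overline v=a+t\,\overline u'(y).
$$
\end{itemize}
In this region the limit solves the Euler system with Maxwell's constant pressure $p(a)$. It is not a weak solution of \eqref{euler} on any interval $(0,t)$.
\end{theorem}

Since $p'(a)<0$, the data $(a,u_0)$ also generate a classical solution of \eqref{euler} for a short time, which describes a stretched liquid. The solutions of Theorem~\ref{thm:cav} do not converge to it.

Tzavaras \cite{Tzavaras} constructed sustained oscillations for non-monotone pressures, without capillarity and from oscillating data. Single phase boundaries and undercompressive profiles have a long history; see \cite{Slemrod,BL} and, more recently, \cite{CLSW}. The stability of a single Lax shock in the viscosity--capillarity limit is studied in \cite{EKK}.

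\subsection{Method of proof}

{\bf 1. Exact trains.} On the scale $\sqrt\delta$, viscosity is a perturbation of size $\eta$. It turns a conservative kink into an undercompressive traveling wave. We place many such waves side by side and match their end states exactly. The interaction error is then of size $e^{-c_1\ell/\sqrt\delta}$, where $\ell$ is the spacing and $c_1>0$.

\smallskip\noindent
{\bf 2. Slow growth instead of spectral stability.} A combination of energy and impulse is coercive modulo the translations of the individual waves. Viscosity destroys its conservation. However, we show that perturbations grow at most like $e^{C\eta t/\sqrt\delta}$. The interaction error dominates this growth precisely when $\ell\gg\eta$.

\smallskip\noindent
{\bf 3. Finite total energy.} The train is connected to a state at rest by smooth waves. These are known only to polynomial accuracy, so we separate them from the train by an exponential weight.

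\smallskip
The coercivity of a single kink is due to Benzoni-Gavage, Danchin, Descombes and Jamet \cite{BDDJ}. Modulated and localized functionals for sums of waves are inspired by Martel, Merle and Tsai \cite{MMT}. Audiard \cite{Audiard} constructed multiple waves for the inviscid Korteweg system, and relative energies for that system appear in \cite{GLT}. Exponentially weak interaction between layers is familiar from Carr and Pego \cite{CP}. What is new here is the estimate that is uniform in the number of waves, with the growth rate $\eta$, and its use in the singular limit.

We do not determine the threshold for polytropic gases, which have no conservative kink. Nor do we prove the entropy inequalities conjectured in \cite{GL}. Parts (i) and (iii) of Theorem~\ref{thm:sharp} assume the bounds in the definition of admissibility, whereas these bounds are proved for all the solutions that we construct.

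Section~\ref{sec:2} treats single waves and Section~\ref{sec:3} treats trains. Theorems~\ref{thm:osc} and~\ref{thm:cav} are proved in Section~\ref{sec:4}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:5}.

\section{Kinks and traveling waves}\label{sec:2}

\subsection{Inner variables and continuation of solutions}

Dividing $t$ and $y$ by $\sqrt\delta$ gives the {\bf inner variables}, in which \eqref{nsk} becomes
\begin{equation}\label{inner}
v_t=u_y,\qquad u_t=\big(\Sigma[v]+\eta\,\nu(v)u_y\big)_y .
\end{equation}
Here
$$
F(v,w):=e(v)+\tfrac12\lambda(v)w^2,\qquad
\Sigma[v]:=F_v(v,v_y)-F_w(v,v_y)_y=-p(v)-K[v].
$$

\begin{lemma}[Continuation]\label{lem:cont}
Fix $\eta>0$. Data in $(a,0)+C_c^\infty$, with volumes in the domain of $p$, generate a smooth solution of \eqref{inner} in $(a,0)+\bigcap_mH^m$. This solution continues as long as $v$ stays in a compact subset of that domain and $\|v-a\|_{H^1}+\|u\|$ stays bounded.
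\end{lemma}

\begin{proof}
With $w=v_y$, we have $v_t=u_y$ and
$$
w_t=u_{yy},\qquad u_t=\eta\nu u_{yy}-\lambda w_{yy}+R,\qquad |R|\leq C|w|\big(1+|u_y|+|w_y|+w^2\big).
$$
The matrix of the second-order terms has positive trace and positive determinant. The system for $(w,u)$ is therefore parabolic, and local existence is standard.

Let $Y=\|(w_y,u_y)\|$ and $Z=\|(w_{yy},u_{yy})\|$. For small $\kappa_0>0$, integration by parts gives
$$
\frac d{dt}\int\big(\lambda w_y^2+u_y^2-2\kappa_0u_yw_y\big)dy+\frac{Z^2}C
\leq C\Big(\|R\|^2+\|ww_y\|^2+\int|u_y|w_y^2\,dy\Big).
$$
Under the stated bounds, $Y\leq CZ^{1/2}$ and $\|w\|_\infty\leq CY^{1/2}$. The right-hand side is then at most $C(1+Z^{7/4})$. Hence $Y$ is bounded and $Z$ is square integrable in time. Higher derivatives are estimated by the same functional and Gronwall's lemma.
\end{proof}

\subsection{Existence of kinks and profiles}

\begin{lemma}[Kinks near an inflection point]\label{lem:kink}
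Under (IP), every neighborhood of $v_\star$ contains an interval $[a,b]$ associated with a conservative kink with $s_0>0$.
\end{lemma}

\begin{proof}
Take $s_0$ slightly larger than $c(v_\star)$, and set $G(v)=e'(v)-s_0^2v$, so that $G'=c^2-s_0^2$. Near $v_\star$, the function $G$ increases up to a point $v_1$, decreases on $(v_1,v_2)$, and then increases again. Both $v_1$ and $v_2$ tend to $v_\star$ as $s_0\to c(v_\star)$.

For $g\in(G(v_2),G(v_1))$, the equation $G=g$ has three simple roots near $v_\star$. Let $a<b$ be the outer ones. The integral $\int_a^b(G-g)\,dv$ is positive for $g$ near $G(v_2)$ and negative for $g$ near $G(v_1)$. Choose $g$ so that it vanishes. Then $W_0(v)=\int_a^v(G-g)$ has the required properties.
\end{proof}

From now on, a conservative kink $(a,b,s_0)$ is fixed. A pair $(V,U)(y-st)$ with $U'=-sV'$ solves \eqref{inner} provided that, for some constant $\pi$,
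\begin{equation}\label{ode}
K[V]+\beta\,\nu(V)V'=W'(V),\qquad W(v)=e(v)-\tfrac12qv^2+\pi v,\qquad (q,\beta)=(s^2,\eta s).
\end{equation}

\begin{lemma}[Profiles with small friction]\label{lem:prof}
For $(q,\beta)$ near $(s_0^2,0)$, there are smooth functions $\pi(q,\beta)$, $a(q,\beta)$, $b(q,\beta)$ and an increasing solution $V^{q,\beta}$ of \eqref{ode} joining $a(q,\beta)$ to $b(q,\beta)$, with $V^{q,\beta}(0)=(a+b)/2$. At $(s_0^2,0)$, the end states are $a$ and $b$, and
$$
\del_qa<0<\del_qb .
$$
The profile and its derivatives converge exponentially at $\pm\infty$, uniformly in $(q,\beta)$. They depend continuously on $(q,\beta)$ in the uniform norm.
\end{lemma}

\begin{proof}
For $q=s_0^2$, $\beta=0$ and $\pi=p(a)+s_0^2a$, the functions $W$ and $W_0$ differ by a constant. The relation $\frac12\lambda(V)(V')^2=W_0(V)$ then defines an orbit joining the saddles $a$ and $b$.

For nearby $(q,\beta,\pi)$, these saddles persist as zeros $a',b'$ of $W'$. The unstable manifold of $a'$ and the stable manifold of $b'$ cross the line $V=(a+b)/2$ transversally. Let $\Gamma(q,\beta,\pi)$ be the difference between the values of $\frac12\lambda(V')^2$ at the two crossings. This function is smooth, and $\Gamma=W(b')-W(a')$ when $\beta=0$. Hence $\del_\pi\Gamma=b-a>0$ at the base point. The implicit function theorem gives $\pi(q,\beta)$. The stable manifold theorem with parameters gives the decay and the continuity.

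Finally, differentiating $\Gamma=0$ along $\beta=0$ gives $\del_q\pi=(a+b)/2$ at the base point. Differentiating $W'=0$ at the two saddles then gives
$$
W_0''(a)\,\del_qa=-\tfrac12(b-a),\qquad W_0''(b)\,\del_qb=\tfrac12(b-a).\qedhere
$$
\end{proof}

Reflection changes $\beta$ into $-\beta$ in \eqref{ode}. For a given speed $s$, we thus have two waves:
\begin{equation}\label{waves}
\begin{aligned}
&V^{s^2,\eta s}(\xi),&&\text{increasing from }a(s^2,\eta s)\text{ to }b(s^2,\eta s),\\
&V^{s^2,-\eta s}(-\xi),&&\text{decreasing from }b(s^2,-\eta s)\text{ to }a(s^2,-\eta s).
\end{aligned}
\end{equation}

\subsection{Coercivity}

Given a function $V$ and a speed $s$, let $\mathcal L_{V,s}$ be the linearization of $\Sigma[v]-s^2v$ at $V$. Its quadratic form is
$$
\langle\mathcal L_{V,s}\phi,\phi\rangle=\int\big((F_{vv}-s^2)\phi^2+2F_{vw}\phi\phi_y+F_{ww}\phi_y^2\big)dy,
$$
where the derivatives of $F$ are evaluated at $(V,V_y)$. Fix an even function $\zeta\in C_c^\infty(-1,1)$ with $\zeta\geq0$ and $\int\zeta=1$.

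\begin{lemma}\label{lem:coer}
Let $V=V^{s_0^2,0}$. If $\int\phi\zeta\,dy=0$, then $\langle\mathcal L_{V,s_0}\phi,\phi\rangle\gtrsim\|\phi\|_{H^1}^2$.
\end{lemma}

\begin{proof}
The operator is of Sturm--Liouville type. Its essential spectrum starts at the smaller of the positive numbers $W_0''(a)$ and $W_0''(b)$. It annihilates $V'>0$, so $0$ is its lowest eigenvalue and is simple. The form therefore controls $\|\phi-\alpha V'\|^2_{H^1}$, where $\alpha V'$ is the orthogonal projection of $\phi$. Since $\int V'\zeta\,dy>0$, the constraint gives $|\alpha|\lesssim\|\phi-\alpha V'\|$.
\end{proof}

\section{Stability of trains of undercompressive waves}\label{sec:3}

Throughout this section, $\delta\geq\eps^k$ for some fixed $k$. We fix $d>0$ so small that $c^2-s_0^2$ has a positive lower bound within distance $2d$ of $a$ and of $b$. The constant $d$ may be taken as small as we like.

\subsection{Outer waves}

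The following lemma is stated in the original variables.

\begin{lemma}[Connection to rest]\label{lem:outer}
Let $R>0$, and let $Z^\eps$ be constant states converging to $(a,u_\star)$. There are smooth pairs $(V^o,U^o)$ on $[0,T]\times\RR$ with the following properties.
\begin{itemize}
\item They equal $Z^\eps$ for $y\leq R$, and $(a,0)$ for $y\geq R'$, where $R'$ is independent of $\eps$.
\item All their derivatives are bounded uniformly in $\eps$, and $|V^o-a|\leq d$.
\item They solve the first equation of \eqref{nsk} exactly, and the second up to an error $O(\delta^3)$.
\item Their initial values are $(a,0)+\chi(y)\big(Z^\eps-(a,0)\big)$ for a fixed cutoff $\chi$. If $u_\star=0$, they converge uniformly to $(a,0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\chi_0$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The system \eqref{euler} is strictly hyperbolic near $a$. With $\chi=\chi_0$, it has a classical solution on a time interval independent of $\eps$, on which $|v-a|\leq d/2$. Dilate $(t,y)$ by a large constant. The solution then exists up to time $T$, and by finite speed of propagation it is constant for $y\leq R$.

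Add correctors $\eps^i\delta^j(V_{ij},U_{ij})$ for $1\leq i+j\leq3k$. They are obtained by expanding \eqref{nsk} and solving the linearized Euler system with zero data. The sources occur only in the second equation, and the correctors are supported in the same domain of influence. The remaining error is $O\big((\eps+\delta)^{3k+1}\big)=O(\delta^3)$.
\end{proof}

The symmetry $(y,u)\mapsto(-y,-u)$ gives a connection to rest on the left.

\subsection{Trains and the stability estimate}

We now use inner variables and set $T_*=T/\sqrt\delta$. A {\bf train} consists of an even number $N$ of waves $V_j$ of the form \eqref{waves}, alternately increasing and decreasing, with matching end states. The wave $V_j$ has speed $s_j$ and joins $v_{j-1}$ to $v_j$. The corresponding velocities satisfy
$$
u_j=u_{j-1}-s_j(v_j-v_{j-1}),
$$
and the wave is located at $Y_j(t)=Y_j(0)+s_jt$. Put
$$
\omega:=\eta\max_js_j^2 .
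$$
We consider trains depending on $\eps$ that satisfy the following conditions.
\begin{itemize}
\item[(H1)] $\max_j\big(|s_j^2-s_0^2|+\eta|s_j|\big)\to0$, and the end velocities $u_0$ and $u_N$ converge.
\item[(H2)] On $[0,T_*]$, one has $|Y_j|\leq R_0\delta^{-1/2}$ and $Y_{j+1}-Y_j\geq L$, where $|\log\delta|\ll L\leq\delta^{-1/2}$.
\item[(H3)] $\omega T_*\ll L$ and $T_*\max_j|s_{j+1}-s_j|\ll L\,|\log\delta|$.
\end{itemize}
By (H1), we have $\omega\lesssim\min(1,\eta)$ and $\eta\omega\lesssim1$. By (H2), we have $N\lesssim\delta^{-1/2}$.

Let $\Vt_j$ be obtained from $V_j$ by a smooth cutoff, so that it equals $V_j$ for $|\xi|\leq L/8$ and equals the end states for $|\xi|\geq L/4$. Given positions $X_j(t)$ with $|X_j-Y_j|\leq1$, define the {\bf reference flow} $(V,U)$ as follows. On the window $I_j=\{|y-X_j|\leq L/4\}$, set
$$
V=\Vt_j(y-X_j),\qquad U=u_{j-1}-s_j(V-v_{j-1}).
$$
Between consecutive windows, $(V,U)$ is constant. To the left and to the right of the train, it is given by the outer waves of Lemma~\ref{lem:outer}, written in inner variables. These waves are nonconstant only where $\sqrt\delta\,|y|\geq R$.

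\begin{proposition}[Stability of trains]\label{prop:train}
Assume (H1)--(H3). There is $R$ such that the following holds for small $\eps$. The solution of \eqref{inner} whose data are the reference flow at $t=0$, with $X_j(0)=Y_j(0)$, exists on $[0,T_*]$. There are positions with $|X_j-Y_j|\leq1$ for which $\phi=v-V$ and $\psi=u-U$ satisfy
\begin{equation}\label{boot}
\|\phi(t)\|_{H^1}^2+\|\psi(t)\|^2+\eta\int_0^t\|\psi_y\|^2\,dt'\leq\delta^2,\qquad 0\leq t\leq T_* .
\end{equation}
\end{proposition}

\begin{proof}
{\bf 1. Modulation.} We determine $X_j(t)$ from the condition
\begin{equation}\label{orth}
\int\phi(t,y)\,\zeta(y-X_j)\,dy=0
\end{equation}
by the implicit function theorem. We work on a maximal time interval on which the solution exists, \eqref{boot} holds, and $|X_j-Y_j|\leq1$. By Lemma~\ref{lem:cont}, it suffices to improve these two bounds.

Set $z_j=\dot X_j-s_j$. Differentiating \eqref{orth} gives
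$$
z_j\int v_y\,\zeta(y-X_j)\,dy=-\int(\psi_y+s_j\phi_y)\,\zeta(y-X_j)\,dy .
$$
The integral on the left is bounded away from zero. Hence
\begin{equation}\label{mod}
|z_j|\lesssim\|\psi_y\|_{L^2(I_j)}+|s_j|\,\|\phi_y\|_{L^2(I_j)},\qquad
|z_j|\lesssim\|\psi\|_{L^2(I_j)}+\|\phi\|_{L^2(I_j)},
\end{equation}
where the second bound follows by integration by parts.

Denote the residuals of the reference flow by
$$
f=V_t-U_y,\qquad g=U_t-\big(\Sigma[V]+\eta\nu(V)U_y\big)_y .
$$
On $I_j$, we have
\begin{equation}\label{res}
f=V_t+s_jV_y=-z_j\Vt_j',\qquad g=-s_jf+r,\qquad
r=\eta s_j\big(\nu(\Vt_j)\Vt_j'\big)'-\mathcal L_{\Vt_j,s_j}\Vt_j' .
\end{equation}
By \eqref{ode}, $r$ vanishes where no cutoff is applied. Thus $\|r\|_{L^2(I_j)}\lesssim e^{-c_1L}$ for some $c_1>0$. Outside the windows, $f=0$ and we put $r=g$. This part of $r$ is supported in the outer waves, and its $L^2$ norm is $O(\delta^3)$.

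\medskip\noindent
{\bf 2. Relative energy and impulse.} Let a bar denote evaluation at $(V,V_y)$, and define
$$
\begin{aligned}
&\mathcal F=F(v,v_y)-\overline F-\overline F_v\phi-\overline F_w\phi_y,
&&\mathcal V=\nu(v)u_y-\nu(V)U_y,\\
&A=F_v(v,v_y)-\overline F_v,\qquad B=F_w(v,v_y)-\overline F_w,
&&\Pi=A-B_y .
\end{aligned}
$$
For a function $h$, let
$$
\mathcal R[h]=\big(A-\overline F_{vv}\phi-\overline F_{vw}\phi_y\big)h+\big(B-\overline F_{vw}\phi-\overline F_{ww}\phi_y\big)h_y .
$$
Write $n=\phi^2+\phi_y^2+\psi^2$. Since $\|\phi\|_\infty\lesssim\delta$ and $V_y$ is bounded,
$$
|A|\lesssim|\phi|+|\phi_y|+\phi_y^2,\qquad |B|\lesssim|\phi|+|\phi_y|,\qquad
|\mathcal R[h]|\lesssim n\,(|h|+|h_y|).
$$
For $\del=\del_t$ or $\del=\del_y$, the chain rule gives
$$
\del\mathcal F=\Pi\,\del\phi+(B\,\del\phi)_y+\mathcal R[\del V].
$$
Combining this with $\phi_t=\psi_y-f$ and $\psi_t=(\Pi+\eta\mathcal V)_y-g$, we obtain
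\begin{equation}\label{laws}
\begin{aligned}
\big(\mathcal F+\tfrac12\psi^2\big)_t&=(Q_1)_y-\eta\mathcal V\psi_y+\mathcal R[V_t]-\Pi f-\psi g,\\
(\phi\psi)_t&=(Q_2)_y-\eta\mathcal V\phi_y+\mathcal R[V_y]-\psi f-\phi g,
\end{aligned}
\end{equation}
with fluxes
$$
Q_1=\Pi\psi+B\phi_t+\eta\mathcal V\psi,\qquad
Q_2=\tfrac12\psi^2+\Pi\phi+\eta\mathcal V\phi-\mathcal F+B\phi_y .
$$

\medskip\noindent
{\bf 3. The two weights.} Let $\mathcal Z=\{\sqrt\delta\,|y|\leq R_0+3\}$. Choose a smooth function $S(t,y)$, supported in $\mathcal Z$, that equals $s_j$ for $|y-Y_j|\leq L/3$. It interpolates between consecutive speeds in the middle of each gap. Beyond the train, it is cut off to zero over a distance $\delta^{-1/2}$. We can arrange that
$$
|S|+|S_y|\lesssim\max_j|s_j|,\qquad S^2\leq\max_js_j^2,
$$
and
$$
|S_t|+|S_y|+|S_{yy}|\lesssim\omega_1:=\sqrt\delta+L^{-1}\max_j|s_{j+1}-s_j| .
$$

Next, let $D(y)\geq0$ be smooth and vanish on $\mathcal Z$, with $|D'|+|D''|\lesssim1$ and $D\geq|y|-(R_0+4)\delta^{-1/2}$. For a constant $C_0$ to be chosen, set
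$$
\Theta=\exp\big(\omega\,(C_0(T_*-t)-D(y))\big),\qquad \Omega=1+\Theta,\qquad R=R_0+4+C_0T .
$$
Then $\Theta_t=-C_0\omega\Theta$ and $|\Theta_y|+|\Theta_{yy}|\lesssim\omega\Theta$. On $\mathcal Z$, the weight is independent of $y$ and $\Omega\leq2\Theta$. On the outer waves, $\Omega\leq2$. By (H2) and (H3),
\begin{equation}\label{small}
\|\Omega^{1/2}r\|\lesssim\sqrt N\,e^{C_0\omega T_*/2-c_1L}+\delta^3\lesssim\delta^3 .
\end{equation}

\medskip\noindent
{\bf 4. Coercivity.} Define
$$
H=\mathcal F+\tfrac12\psi^2+S\phi\psi=\tfrac12(\psi+S\phi)^2+\mathcal F-\tfrac12S^2\phi^2 .
$$
Up to an error $O(\delta n)$, the function $\mathcal F$ equals its quadratic part. Wherever $V$ is within $2d$ of $a$ or $b$ and $V_y$ is small, we have $H\gtrsim n$ pointwise. This covers the complement of the windows.

On $I_j$, take a partition $\chi_1^2+\chi_2^2=1$ with $|\chi_i'|\lesssim1/L$, where $\chi_1=1$ for $|y-X_j|\leq L/16$ and $\chi_1=0$ for $|y-X_j|\geq L/8$. The pointwise bound applies to $\chi_2\phi$. By \eqref{orth}, Lemma~\ref{lem:coer} or its reflection applies to $\chi_1\phi$. Indeed, by (H1) and Lemma~\ref{lem:prof}, the coefficients of the quadratic form converge uniformly to those in Lemma~\ref{lem:coer}. The localization error is $O(L^{-1})\int_{I_j}n$. Therefore $\int_{I_j}H\gtrsim\int_{I_j}n$, uniformly in $j$.

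The weights are constant in $y$ on each window. Consequently,
$$
\mathcal E:=\int\Omega H\,dy\ \text{ is comparable to }\int\Omega\,n\,dy,
\qquad
\int\Theta H\,dy\gtrsim\mathcal N:=\int\Theta\,n\,dy .
$$

\medskip\noindent
{\bf 5. The differential inequality.} Put $\mathcal D=\eta\int\Omega\psi_y^2\,dy$. By \eqref{laws}, $\mathcal E'={\bf I}+{\bf II}+{\bf III}+{\bf IV}+{\bf V}$, where
$$
\begin{aligned}
{\bf I}&=\int\Theta_tH,\qquad
{\bf II}=-\eta\int\Omega\,\mathcal V(\psi_y+S\phi_y),\\
{\bf III}&=\int\Omega\,(S_t\phi\psi-S_yQ_2),\qquad
{\bf IV}=-\int\Theta_yQ_1,\\
{\bf V}&=\int\Omega\Big(\mathcal R[V_t]+S\,\mathcal R[V_y]-(\Pi+S\psi)f-(\psi+S\phi)g\Big).
\end{aligned}
$$
In the estimates below, $c_2>0$ and the constants multiplying $\omega\mathcal N$ are independent of $C_0$ and $R$.

\smallskip\noindent
{\bf Contribution I.} By Step 4, ${\bf I}\leq-c_2C_0\,\omega\mathcal N$.

\smallskip\noindent
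{\bf Contribution II.} We have $\mathcal V=\nu(v)\psi_y+O(|U_y||\phi|)$. On $\mathcal Z$, $\eta(S^2+U_y^2)\lesssim\omega$. Outside $\mathcal Z$, $S=0$ and $\eta U_y^2\lesssim\eta\delta\leq\sqrt\delta$. Young's inequality gives
$$
{\bf II}\leq-4c_2\mathcal D+C\omega\mathcal N+C\sqrt\delta\,\mathcal E .
$$

\smallskip\noindent
{\bf Contribution III.} Integrate by parts the term $B_y$ contained in $\Pi$. The nonviscous terms are then bounded by $C\omega_1\mathcal E$. On the support of $S_y$, we have $U_y=0$ and $\eta S_y^2\lesssim\omega$. Thus
$$
{\bf III}\leq c_2\mathcal D+C\omega\mathcal N+C\omega_1\mathcal E .
$$

\smallskip\noindent
{\bf Contribution IV.} On the support of $\Theta_y$, we have $f=0$, so that $\phi_t=\psi_y$. Hence
$$
{\bf IV}=-\int\Theta_y\big(A\psi+2B\psi_y+\eta\mathcal V\psi\big)-\int\Theta_{yy}B\psi .
$$
We absorb the terms containing $\psi_y$ into $\mathcal D$, using $\omega^2/\eta+\eta\omega^2\lesssim\omega$. We also use that $\eta|U_y|\lesssim\eps$ in this region. The part of $A$ that is quadratic in $\phi_y$ is estimated with $\|\psi\|_\infty$. This gives
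$$
{\bf IV}\leq c_2\mathcal D+C\omega\mathcal N+C\omega\|\psi\|_\infty\mathcal E .
$$

\smallskip\noindent
{\bf Contribution V.} On $I_j$, we use $S=s_j$ and \eqref{res}. Apart from the term containing $r$, the contribution is $\Omega$ times
$$
\int_{I_j}\big(\mathcal R[f]-Af-Bf_y+s_j^2\phi f\big)dy
=-\langle\mathcal L_{\Vt_j,s_j}f,\phi\rangle
=z_j\,\big\langle\eta s_j(\nu\Vt_j')'-r,\ \phi\big\rangle_{L^2(I_j)} .
$$
Note that all the nonlinear terms have cancelled. By the two bounds in \eqref{mod}, this expression is at most
$$
c_2\,\eta\|\psi_y\|^2_{L^2(I_j)}+C\big(\omega+e^{-c_1L}\big)\int_{I_j}n\,dy ,
$$
and $e^{-c_1L}\leq\sqrt\delta$ by (H2). Between the windows, the integrand of ${\bf V}$ vanishes. On the outer waves, $|\mathcal R[V_t]|\lesssim\sqrt\delta\,n$. Summing over $j$ and using \eqref{small}, we find
$$
{\bf V}\leq c_2\mathcal D+C\omega\mathcal N+C\sqrt\delta\,\mathcal E+C\delta^3\mathcal E^{1/2}.
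$$

We now fix $C_0$ so large that ${\bf I}$ absorbs all the multiples of $\omega\mathcal N$. This yields
\begin{equation}\label{gron}
\mathcal E'+c_2\mathcal D\lesssim\big(\omega_1+\omega\|\psi\|_\infty\big)\mathcal E+\delta^3\mathcal E^{1/2},\qquad \mathcal E(0)=0 .
\end{equation}

\medskip\noindent
{\bf 6. Conclusion.} By (H3), $\omega_1T_*\ll|\log\delta|$. By \eqref{boot} and $\omega\lesssim\min(1,\eta)$,
$$
\omega\int\|\psi\|_\infty\,dt\lesssim\omega\big(T_*\delta+T_*^{1/2}\eta^{-1/2}\delta\big)\lesssim1 .
$$
Gronwall's lemma applied to \eqref{gron} gives
$$
\mathcal E^{1/2}\leq\delta^{-o(1)}\delta^3T_*\leq\delta^2,
$$
and then $\int\mathcal D\,dt\lesssim\delta^4|\log\delta|$. Since $\Omega\geq1$, this improves \eqref{boot}. Finally, \eqref{mod} gives $|X_j-Y_j|\lesssim T_*\delta^2\ll1$.
\end{proof}

\section{Oscillations and cavitation}\label{sec:4}

In this section, positions and lengths are expressed in the original variables. By Proposition~\ref{prop:train}, $v^\eps-V\to0$ uniformly and $u^\eps-U\to0$ in $L^\infty_tL^2_y$. It therefore suffices to construct suitable trains and to study their reference flows.

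\subsection{Proof of Theorem~\ref{thm:osc}}

{\bf 1. Speeds and states.} Let $2\tau=\min_{[0,1]}\min(\vartheta,1-\vartheta)$, and set
$$
\ell'=\ell/\tau,\qquad N=2\lfloor1/\ell'\rfloor .
$$
Then $N\eta\to0$. Start from the state $(v_0,u_0)=(a,0)$. For odd $j$, determine $s_j$ and $v_j$ by
$$
a(s_j^2,\eta s_j)=v_{j-1},\qquad v_j=b(s_j^2,\eta s_j).
$$
For even $j$, determine them by
$$
b(s_j^2,-\eta s_j)=v_{j-1},\qquad v_j=a(s_j^2,-\eta s_j).
$$
Since $s_0>0$, Lemma~\ref{lem:prof} shows that these end states have $s$-derivatives bounded away from zero near $s_0$. They differ by $O(\eta)$ from their values at $\eta=0$. By induction, the equations are solvable and
\begin{equation}\label{drift}
|s_j-s_{j-1}|\lesssim\eta,\qquad |s_j-s_0|\lesssim N\eta\to0 .
\end{equation}
Summation by parts gives
\begin{equation}\label{abel}
u_j+s_0(v_j-a)=(s_0-s_j)(v_j-a)+\sum_{i<j}(s_{i+1}-s_i)(v_i-a)=O(N\eta).
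\end{equation}
In particular, $(v_N,u_N)\to(a,0)$. Thus (H1) holds, and the outer waves converge uniformly to $(a,0)$.

\medskip\noindent
{\bf 2. Positions.} For $0\leq i<N/2$, place an increasing wave at $i\ell'$ and a decreasing wave at $(i+\vartheta(i\ell'))\ell'$. All the gaps are initially at least $2\ell$. By \eqref{drift}, each gap changes by $O(\eta)=o(\ell)$ up to time $T$. Hence (H2) holds with $L=\ell/\sqrt\delta$. Both $\omega T_*/L$ and $T_*\max_j|s_{j+1}-s_j|/L$ are $O(\eta/\ell)$, so (H3) holds too. Since $\delta\geq\eps^2$ for small $\eps$, Proposition~\ref{prop:train} applies.

\medskip\noindent
{\bf 3. Properties of the solutions.} The volumes lie in $J$ for small $\eps$, and $U$ is bounded. The initial data differ from $(a,0)$ only on a fixed compact set, and
$$
(\delta+\eps^2)\|v^\eps_y(0)\|^2\lesssim N\sqrt\delta+o(1)\to0 .
$$
The family is therefore admissible. Each wave dissipates energy at the rate $O(\eta)$. Together with \eqref{boot}, this gives $\eps\iint(u_y^\eps)^2\lesssim N\eta+o(1)\to0$.

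The transition layers have total width $O(N\sqrt\delta)\to0$. At time $t$, each wave lies within $O(N\eta)$ of its initial position translated by $s_0t$. The proportion of the $i$-th cell occupied by the state near $b$ is $\vartheta(i\ell')+o(1)$. With \eqref{abel}, this proves \eqref{limit}.

To the left of each wave, there is an interval of length at least $\ell/2$ on which $|v^\eps(t,y+\ell)-v^\eps(t,y)|\geq(b-a)/2$. These intervals are disjoint, and $N\ell\gtrsim1$. Hence $\liminf\osc^\eps_R(\ell)>0$ for large $R$.

Finally, the limit satisfies
$$
\overline u_t+p(\overline v)_y=\big(s_0^2\overline v+p(\overline v)\big)_y=-\big(W_0'(\overline v)\big)_y .
$$
Since $W_0'(\overline v)=0$ for large $|y|$, the right-hand side vanishes only if $W_0'(\overline v)=0$ almost everywhere. \qed

\subsection{Proof of Theorem~\ref{thm:cav}}

{\bf 1. A single bubble.} Here $s_0=0$. Set
$$
s=\delta^{\frac12-\frac1{2k}},\qquad \tau=|\log\delta|^{-1/2},
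$$
so that $\eta s\leq\delta^{1/(2k)}$. By \eqref{waves}, the increasing wave of speed $-s$ and the decreasing wave of speed $s$ have the same end states,
$$
a_s=a(s^2,-\eta s)\to a,\qquad b_s=b(s^2,-\eta s)\to b .
$$
Together they form an expanding bubble. The velocity increases by $2s(b_s-a_s)$ across it.

\medskip\noindent
{\bf 2. The train of bubbles.} For each integer $i\geq1$ with $2is(b_s-a_s)\leq\overline u(1)$, choose $y_i\in[0,1]$ such that
$$
\overline u(y_i)=2is(b_s-a_s).
$$
Place the two waves of the $i$-th bubble at $y_i\mp s(\tau+t)$, and start from the state $(a_s,0)$ on the left. Then $N\lesssim1/s$ and
$$
y_{i+1}-y_i\geq\frac{2s(b_s-a_s)}{\max\overline u'}\geq(2T+c_3)s
$$
for some $c_3>0$. All the gaps therefore remain larger than $\tau s$ up to time $T$.

We take $L=\tau s/\sqrt\delta=\tau\delta^{-1/(2k)}$. Conditions (H1) and (H2) hold, with the end velocity on the right converging to $\overline u(1)$. Condition (H3) holds because
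$$
\frac{\omega T_*}L=\frac{\eta sT}\tau\to0,\qquad
\frac{T_*\max_j|s_{j+1}-s_j|}L=\frac{2T}\tau\ll|\log\delta| .
$$
We apply Proposition~\ref{prop:train} with $R_0=2$. We set $u_0=\chi\overline u$, where $\chi$ is the cutoff of the outer wave on the right.

\medskip\noindent
{\bf 3. Passage to the limit.} At $t=0$, the bubbles and their transition layers have total width $O(\tau+\sqrt\delta/s)\to0$. The capillary energy is $O(\sqrt\delta/s)+o(1)\to0$. On the train, $U=\overline u+O(s)$. This proves (i).

For $y\leq2$, we have $U\to\overline u$ uniformly, and the distance from $V$ to $\{a,b\}$ tends to zero in measure. Since $p(a)=p(b)$, the pressure converges strongly to $p(a)$. Passing to the limit in $v_t=u_y$ gives $\overline v=a+t\overline u'$. This proves (ii).

If the limit solved \eqref{euler}, then $p(a+t\overline u'(y))$ would be independent of $y$, and hence equal to $p(a)$. This is false for small $t>0$, because $p'(a)<0$ and $\overline u'\not\equiv0$. \qed

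\section{Compactness below the critical wavelength}\label{sec:5}

\subsection{Dissipation estimate}

Assume (IP) and let $J=[v_\star-d,v_\star+d]$. We drop the superscript $\eps$.

\begin{lemma}\label{lem:diss}
If $d$ is small, every $J$-admissible family satisfies
$$
\int_0^T\!\!\int_\RR\mathsf D\,dydt\lesssim1,\qquad
\mathsf D:=\eps\,(u_y^2+v_y^2)+\eps\delta\,(v_{yy}^2+v_y^4).
$$
\end{lemma}

\begin{proof}
Let
$$
P=e(v)-e(v_\infty)+p(v_\infty)(v-v_\infty)+\tfrac\delta2\lambda v_y^2\geq0 .
$$
The effective velocity $\widetilde u=u-\eps\nu v_y$ of Bresch and Desjardins \cite{BD} satisfies $\widetilde u_t=-(p+\delta K)_y$. As in \cite{GL}, we obtain
$$
\begin{aligned}
\frac d{dt}\int\big(\tfrac12u^2+P\big)dy&=-\eps\int\nu u_y^2\,dy,\\
\frac d{dt}\int\big(\tfrac12\widetilde u^2+P\big)dy&=-\eps\int\nu c^2v_y^2\,dy-\eps\delta\int K\,(\nu v_y)_y\,dy .
\end{aligned}
$$
Now $K(\nu v_y)_y\geq\lambda\nu v_{yy}^2-C\big(v_y^2|v_{yy}|+v_y^4\big)$. The identity
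$$
\int v_y^4\,dy=-3\int(v-v_\star)\,v_y^2v_{yy}\,dy
$$
gives $\|v_y^2\|\leq3d\,\|v_{yy}\|$. For small $d$, the integral of $K(\nu v_y)_y$ therefore controls $\int(v_{yy}^2+v_y^4)\,dy$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:sharp}}

We use the following theorem of DiPerna \cite{DiPerna}; see also the treatment of isentropic elasticity in \cite{Dafermos}. Suppose that $p'<0$ and that $(v-v_\star)p''(v)<0$ for $v\neq v_\star$. If a compactly supported probability measure satisfies
\begin{equation}\label{tartar}
\langle\Phi_1\Psi_2-\Phi_2\Psi_1\rangle=\langle\Phi_1\rangle\langle\Psi_2\rangle-\langle\Phi_2\rangle\langle\Psi_1\rangle
\end{equation}
for all smooth entropy pairs $(\Phi_i,\Psi_i)$ of \eqref{euler}, then it is a Dirac mass.

\medskip\noindent
{\bf 1. Entropy production.} The Young measures of an admissible family are supported in $J\times[-M,M]$. Entropies solve the wave equation $\Phi_{vv}=c^2\Phi_{uu}$. We may truncate their Cauchy data at $v=v_\star$ for large $|u|$ without changing them on this rectangle. It thus suffices to consider pairs that are bounded, together with their derivatives, on $J\times\RR$.

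With $G=\eps\nu u_y-\delta K[v]$, we have
\begin{equation}\label{ent}
\Phi_t+\Psi_y=(\Phi_uG)_y-(\Phi_u)_yG,
\end{equation}
and
\begin{equation}\label{entb}
G^2\lesssim\Big(\eps+\frac\delta\eps\Big)\mathsf D,\qquad
|(\Phi_u)_yG|\lesssim\Big(1+\frac1\eta\Big)\mathsf D .
\end{equation}

\medskip\noindent
{\bf 2. Proof of (i).} If $\delta\lesssim\eps^2$, then $G\to0$ in $L^2$, and the last term of \eqref{ent} is bounded in $L^1$. The left-hand side is bounded in $W^{-1,\infty}$. By Murat's lemma, it is compact in $H^{-1}_{\rm loc}$. The div--curl lemma then gives \eqref{tartar} for the Young measure at almost every point; see \cite{Dafermos} for both lemmas. DiPerna's theorem yields strong convergence of a subsequence. Since $G\to0$, the limit solves \eqref{euler}.

\medskip\noindent
{\bf 3. Proof of (ii).} Choose a subsequence along which $\eta\to0$. Lemma~\ref{lem:kink} provides a kink with $[a,b]$ in the interior of $J$. Apply Theorem~\ref{thm:osc} with a constant $\vartheta$ such that $W_0'(a+(b-a)\vartheta)\neq0$. For the remaining values of $\eps$, use the constant solution $(a,0)$.

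\medskip\noindent
{\bf 4. Proof of (iii).} Suppose that $\osc_R^\eps(h)\gtrsim1$ along a sequence with $h\ll\min(1,\eta)$. Lemma~\ref{lem:diss} gives $\osc_R^\eps(h)\lesssim h^2/\eps$. Hence $\sqrt\eps\lesssim h\ll\eta$, which implies $\delta\ll\eps$.

Truncating $u$ at $\pm M$ changes $\osc^\eps_R(h)$ by $o(1)$ and makes its integrand bounded. Tile a rectangle containing $[0,T]\times[-R,R]$ by squares of side $\varrho$, where $\varrho$ is comparable to $\min(1,\eta)$ and divides $T$. On a fixed positive proportion of these squares, the mean of the integrand is bounded below. By Chebyshev's inequality, we can choose one of them, $Q$, such that on the union $Q'$ of $Q$ and its two spatial neighbors
$$
\frac1{|Q'|}\iint_{Q'}\mathsf D\lesssim1,\qquad
\frac1{|Q'|}\iint_{Q'}(|u|-M)_+^2\to0 .
$$

Rescale $Q$ to the unit square. The form of \eqref{ent} is preserved, and its last term acquires a factor $\varrho$. By \eqref{entb}, the rescaled $G$ tends to zero in $L^2$, because $\eps+\delta/\eps\to0$. The last term is bounded in $L^1$, because $\varrho\,(1+1/\eta)\lesssim1$. The argument of Step 2 shows that the rescaled solutions are relatively compact in $L^2$. Their increments under the translations $h/\varrho\to0$ must therefore tend to zero. This contradicts the choice of $Q$. \qed

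\end{document}
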